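# Exact Limits and Optimal Designs for the Superradiant Quantum Switch

Claude

*Autonomous unpublished manuscript*

**Abstract.** An electron placed in the middle of a chain with a sink at each end can be steered to the more weakly coupled sink by raising both couplings at a fixed ratio. We determine all the behaviours available to a switch of this kind. For any finite list of sink couplings, the efficiencies of any network in any environment obey one explicit semidefinite condition. Conversely, every list of efficiencies allowed by this condition is approached by the original six-site chain, with a finite environment acting only on its site energies. From the condition we obtain, in closed form, the largest contrast of a symmetric switch for every coupling ratio and tuning range. It is strictly larger than that of the bare chain. We also obtain switches that reverse any number of times, with a sharp bound on their contrast. The bare chain is solved exactly, which corrects the perturbative estimate of its switching point.

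## I. Introduction.

Choosing the branch along which a charge leaves a molecular network is an elementary form of control over electron transfer (ET). Ferrari, Celardo, Berman, Sayre and Borgonovi [1] proposed to do this through the couplings to the sinks alone. In a six-site model of the photosystem II reaction center, they found that the electron switches from the stronger sink to the weaker one between two superradiance transitions. They estimated the switching point perturbatively and showed numerically that the effect survives a Lindblad thermal bath.

Exact results have been obtained for several related models. These include two-level systems with two sinks [2], transfer times in chains with one sink [3], steady states of uniform chains between reservoirs [4,5], and walks monitored stroboscopically at two targets [6]. There are also general bounds that compare two values of a loss parameter, either at finite separation [7] or infinitesimally close [8]. To our knowledge, it has remained open which switching behaviours are possible once an environment is present, and which switch is best.

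Here we answer both questions. Theorem 1 characterizes the attainable efficiencies. Theorem 2 gives the optimal switch with repeated reversals, and Theorem 3 the optimal symmetric switch. No weak-coupling or Markov approximation is needed.

The method owes most to Belovs and Yolcu [9]. They characterize quantum query algorithms, including those with non-unitary oracles, by a Gram-matrix condition, and they prove sufficiency with a small "catalyst" vector. We use both ideas in continuous time. The condition itself has the algebraic form of the decomposition used in two-variable Pick interpolation [10]. What we add is a realization by a time-independent Hamiltonian on a prescribed network, with the sinks themselves as the output, and the solution of the resulting optimization problems.

## II. The Model.

We set $\hbar=1$. The network has $N$ sites, two of which, $L$ and $R$, decay into sinks at rates $\gamma_L=2a$ and $\gamma_R=2b$. We call a pair $(a,b)$ of positive numbers a *setting*. The joint state of the network and an environment $\mathcal E$ obeys

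$$
\dot\rho=\mathcal L\rho-A\rho-\rho A,\qquad A=aP_L+bP_R, \tag{1}
$$

where $P_{L,R}$ project on the sink sites. Here $\mathcal L$ generates a strongly continuous semigroup of completely positive, trace-preserving maps. The efficiencies and their imbalance are

$$
\eta_{L,R}=\gamma_{L,R}\int_0^T \mathrm{Tr}\,[P_{L,R}\,\rho(t)]\,dt,\qquad \Delta(a,b)=\eta_L-\eta_R .
$$

A *device* is a choice of $\mathcal L$, $\rho(0)$ and $T\in(0,\infty]$, none of which depends on the setting. This covers static disorder, recombination, the Lindblad bath of Ref. [1], and Hamiltonian phonon baths of any strength and temperature.

A device is *balanced* if $\Delta(b,a)=-\Delta(a,b)$ for all settings. Every mirror-symmetric device is balanced. The switch is operated at fixed $q=a/b$ by multiplying both couplings by $\lambda>1$. Its *contrast* is

$$
K=\tfrac12\,[\Delta(a,b)-\Delta(\lambda a,\lambda b)].
$$

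We also write $\Delta_0=(q-1)/(q+1)$.

The bare chain of Ref. [1] has equal site energies, no environment, and hoppings $(\Omega,\Omega,r\Omega,\Omega,\Omega)$, where $r=\Omega^{sp}/\Omega$. The electron starts in the symmetric state of the central pair. Let $\kappa_L=a/\Omega$, $\kappa_R=b/\Omega$ and $p=\kappa_L\kappa_R$. For $T=\infty$, Appendix A gives

$$
\Delta=\Delta_0\,\frac{1+(r^2-1)p-p^2}{(p+r^2)(p+r^{-2})}
=\Delta_0\left[w\,\frac{r^2-p}{r^2+p}+(1-w)\,\frac{r^{-2}-p}{r^{-2}+p}\right], \tag{2}
$$

with $w=(2r^2+1)/(2r^2+2)$. At fixed $q\neq1$ the chain therefore switches exactly once, at

$$
\kappa_L\kappa_R=\tfrac12\left[r^2-1+\sqrt{(r^2-1)^2+4}\right]. \tag{3}
$$

The estimate $\kappa_L\kappa_R=1$ of Ref. [1] is exact only for $r=1$. For the values $r=2$ and $q=100$ used there, Eq. (3) gives $\kappa_L\approx18.2$ instead of $10$.

The function $\frac12\big[\frac{1-p}{1+p}-\frac{1-\lambda^2p}{1+\lambda^2p}\big]$ has its maximum $(\lambda-1)/(\lambda+1)$ at $p=1/\lambda$. For $q>1$, the second form of Eq. (2) thus gives

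$$
K_{\rm chain}\le \Delta_0\,\frac{\lambda-1}{\lambda+1}, \tag{4}
$$

with equality for $r=1$ and $p=1/\lambda$. This is the benchmark for what follows.

## III. Efficiency in the presence of an arbitrary environment.

Fix distinct settings $(a_k,b_k)$, $k=1,\dots,m$. We call a list $(\Delta_1,\dots,\Delta_m)$ *admissible* if there are real positive semidefinite $m\times m$ matrices $G^L,G^R$ such that, for all $k,l$,

$$
(a_k+a_l)\,G^L_{kl}+(b_k+b_l)\,G^R_{kl}=1,\qquad
\Delta_k=2a_kG^L_{kk}-2b_kG^R_{kk}. \tag{5}
$$

The admissible lists form a compact convex set.

**Theorem 1.** *(a) For every device, the list $\Delta(a_k,b_k)$ is admissible.*

*(b) Fix a real symmetric Hamiltonian $H_0$. Suppose that the sites other than $L$ and $R$ form a connected graph, to which $L$ and $R$ are each bonded. Fix a real unit vector $\varphi$ vanishing on $L$ and $R$. For every admissible list and every $\delta>0$, there are an environment of dimension $Nm+1$, a state $e_0$ of it, and Hermitian operators $h_j$ with the following property. The device with Hamiltonian*

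$$
H=H_0\otimes 1+\sum_j|j\rangle\langle j|\otimes h_j, \tag{6}
$$

*initial state $\varphi\otimes e_0$ and $T=\infty$ satisfies $|\Delta(a_k,b_k)-\Delta_k|<\delta$ and $\eta_L+\eta_R>1-\delta$ at every setting $k$.*

The proof is in Appendix B. Part (b) applies to the six-site chain with its original hoppings and initial state. It also applies to disordered networks with long-range couplings. Once the environment can be chosen, one such network is as capable as any other, and every linear optimization over devices becomes a finite semidefinite program.

## IV. Efficiency of the best switches.

We now take settings of fixed ratio, $(s_ka,s_kb)$ with $0<s_1<\dots<s_m$. Define

$$
C_{kl}=\frac{2\sqrt{s_ks_l}}{s_k+s_l},\qquad B_k=\prod_{l\ne k}\frac{s_k-s_l}{s_k+s_l}. \tag{7}
$$

The numbers $B_k$ alternate in sign.

**Theorem 2.** *The admissible lists are exactly the diagonals of real symmetric matrices $Y$ with $-C\le Y\le C$. Every device obeys*

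$$
\left|\sum_{k=1}^m\frac{\Delta(s_ka,s_kb)}{B_k}\right|\le m, \tag{8}
$$

*and the lists $(B_k)$ and $(-B_k)$, which give equality, are admissible.*

The proof is in Appendix C. For $m=2$, Eq. (8) reads $|K|\le(\lambda-1)/(\lambda+1)$. This case is a continuous-time counterpart of the bound in Ref. [7]. It is also the Helstrom limit for two exponentially decaying wave packets, whose discrimination is studied in Ref. [11].

For larger $m$, Theorems 1 and 2 give devices that reverse direction $m-1$ times. If $s_k=\lambda^k$, then for all $k$ and $m$

$$
|B_k|>\beta(\lambda)=\prod_{n=1}^\infty\left(\frac{\lambda^n-1}{\lambda^n+1}\right)^2 . \tag{9}
$$

So arbitrarily many reversals are possible with $|\Delta|\ge\beta(\lambda)$ at every step. No larger constant works for all $m$. Indeed, by Eq. (8), an alternating list with $|\Delta_k|\ge\beta'$ has $\beta'\le m/\sum_k|B_k|^{-1}$, and the right side tends to $\beta(\lambda)$ as $m\to\infty$.

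The switch of Ref. [1] is balanced, and this imposes further constraints. Let $\mu=2\sqrt q/(1+q)$, and let $\omega$ be the positive root of

$$
\omega^2-\mu(\lambda-1)\,\omega-\lambda=0 . \tag{10}
$$

The left side is negative at $\sqrt\lambda$, so $\omega>\sqrt\lambda$.

**Theorem 3.** *Let $q>1$.*

*(a) Every balanced device has $|\Delta(a,b)|\le\Delta_0$.*

*(b) Every balanced device has*

$$
-\Delta_0\,\frac{\lambda-1}{\lambda+1}\;\le\;K\;\le\;
\Delta_0\left[\frac{\lambda-1}{\lambda+1}+\frac{2(\omega-\sqrt\lambda)^2}{(\lambda+1)(\omega^2-1)}\right]. \tag{11}
$$

*(c) Let $H_0$ and $\varphi$ be mirror-symmetric and as in Theorem 1(b). Then balanced devices of the form (6) approach both ends of Eq. (11) arbitrarily closely. They also approach the lists $(\Delta_0B_k)$ and $(-\Delta_0B_k)$, for every $m$.*

The proof is in Appendix D. Comparison with Eq. (4) shows that **the best balanced switch strictly outperforms the bare chain for every $q>1$, $\lambda>1$ and $r$.** For $q=\lambda=4$, the bare chain reaches at most $0.360$ and the optimum is $0.409$. For $q=\lambda=100$, the values are $0.961$ and $0.967$. The two ends of Eq. (11) have different magnitudes, so the superradiant direction of switching, from the strong sink to the weak one, is intrinsically favoured.

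Part (c) gives a qualitative gain as well. For $q=\lambda=100$ we have $\Delta_0\beta(\lambda)>0.94$. With a suitable environment, the six-site chain then alternates between its strong and weak sinks any prescribed number of times. At each step it selects the intended branch with probability above $97\%$.

## V. Comparison with classical transport.

Reference [1] compares the chain with classical rate equations. The comparison extends to every model in which the electron follows a random trajectory, with arbitrary memory, whose law does not depend on the setting. The sinks remove the electron at rates $2a$ and $2b$ while it sits on $L$ and $R$.

First, couple the absorption clocks of different settings along each trajectory. This shows that $\Delta$ is nondecreasing in $a$ and nonincreasing in $b$. A balanced classical device with $a>b$ therefore has $\Delta(a,b)\ge\Delta(b,a)=-\Delta(a,b)$, so it never prefers the weak sink. Related uses of classical monotonicity appear in Ref. [12].

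Second, let $u$ be the time integral of the absorption rate along a trajectory at setting $(a,b)$. At setting $(sa,sb)$, absorption occurs when $u$ reaches an exponential variable of rate $s$. Hence $\Delta(sa,sb)=\int_0^\infty se^{-su}y(u)\,du$, where $|y|\le1$ and $y$ does not depend on $s$. Without any symmetry assumption,

$$
|K_{\rm cl}|\le\frac12\int_0^\infty|e^{-u}-\lambda e^{-\lambda u}|\,du=(\lambda-1)\,\lambda^{-\lambda/(\lambda-1)}. \tag{12}
$$

For $\lambda=4$ this limit is $0.472$. The bare chain with $r=2$ and $q=100$, tuned from $p=1$ to $p=16$, has $K=0.547$ and violates it.

Such a violation certifies that the sinks act back on the motion, as in Zeno-based witnesses [13]. It does not certify long-lived coherence. For a uniform chain of even length $N\ge4$ with site dephasing rate $\gamma$, in units $\Omega=1$, the known steady-state profile [5] translates into

$$
\Delta=\frac{(a-b)(1-ab)}{(a+b)(1+ab)+(N-1)\gamma\,ab} \tag{13}
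$$

(see Appendix A). The switching line does not depend on $\gamma$, and the dephasing drops out altogether as $q\to\infty$ at fixed $ab$.

## VI. Conclusions.

Equation (5) describes, up to closure, all behaviours of a two-sink switch, and the six-site chain with a site-coupled environment realizes them. The best symmetric switch is given by Eq. (11), and the best indefinitely repeated switch by Eq. (9). An environment can thus raise the contrast above that of the bare chain and produce reversals that the bare chain lacks.

The upper bounds hold for natural and artificial complexes alike. The environments that approach them are engineered and non-thermal, and the construction controls neither the transfer time nor the size of the operators $h_j$. How much of the admissible set is accessible to harmonic thermal baths remains open.

## Appendix A: The exact switching point

Number the sites $1,\dots,6$ from $L$ to $R$. Set $\Omega=1$ and denote the hoppings by $t_j$, so that $t_3=r$, with $t_0=t_6=0$. Writing the amplitudes as $\psi_j=(-i)^j\phi_j$ gives

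$$
\dot\phi_j=t_{j-1}\phi_{j-1}-t_j\phi_{j+1}-A_j\phi_j,
$$

where $A_1=a$, $A_6=b$, and the other $A_j$ vanish. No eigenvector of the closed chain vanishes at site 1, so all states decay. Hence $\eta_L=\phi(0)^\dagger X\phi(0)$, where the real symmetric matrix $X$ is the unique solution of the Lyapunov equation

$$
t_jX_{i,j+1}-t_{j-1}X_{i,j-1}+t_iX_{i+1,j}-t_{i-1}X_{i-1,j}-(A_i+A_j)X_{ij}=-2a\,\delta_{i1}\delta_{j1}. \tag{A1}
$$

Let $c$ be a constant and $z=c\,(r-1/r)/(1+p)$. Set

$$
\begin{aligned}
&X_{j,j+1}=-c/t_j,\qquad X_{13}=X_{14}=X_{36}=X_{46}=0,\\
&X_{24}=-X_{15}=bz,\qquad X_{26}=-X_{35}=az,\qquad X_{16}=z,\qquad X_{25}=-(1+p)z,\\
&X_{11}=1-c/a,\qquad X_{22}=X_{11}-ac,\qquad X_{33}=X_{22}-rbz,\\
&X_{66}=c/b,\qquad X_{55}=X_{66}+bc,\qquad X_{44}=X_{55}+raz .
\end{aligned}
$$

By direct substitution, all of the equations (A1) with $i\le j$ hold except $(i,j)=(3,4)$. That equation reads $r(X_{33}-X_{44})=-(a+b)z$, and it fixes

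$$
c=\frac{p(1+p)}{(a+b)(p+r^2)(p+r^{-2})}.
$$

The initial amplitudes $\phi_3$ and $\phi_4$ differ by a factor $i$, so $X_{34}$ does not contribute to $\eta_L$. Therefore

$$
\Delta=X_{33}+X_{44}-1=c\,(a-b)\left[\frac{1-p}{p}+\frac{r^2-1}{1+p}\right],
$$

which is Eq. (2).

For the uniform chain of $N$ sites, dephasing adds $-\gamma(1-\delta_{ij})X_{ij}$ to the left side of Eq. (A1). The solution is then tridiagonal, with

$$
X_{j,j+1}=-c,\quad X_{11}=1-\frac ca,\quad X_{NN}=\frac cb,\quad X_{jj}-X_{j+1,j+1}=c\,(\gamma+A_j+A_{j+1}).
$$

Summing the differences gives $1/c=1/a+1/b+a+b+(N-1)\gamma$. For the central pair, $\Delta=c\,(1/b+b-1/a-a)$, which is Eq. (13).

## Appendix B: Proof of Theorem 1

**Part (a).** Let $T<\infty$ and $A_k=a_kP_L+b_kP_R$. Define $\rho_{kl}(t)$ by

$$
\dot\rho_{kl}=\mathcal L\rho_{kl}-A_k\rho_{kl}-\rho_{kl}A_l,\qquad \rho_{kl}(0)=\rho(0).
$$

The block operator $\hat\rho=[\rho_{kl}]$ is initially positive. With $\hat A=\bigoplus_kA_k$, its evolution is a Trotter limit of the positive maps $\mathrm{id}\otimes e^{t\mathcal L}$ and $\hat\rho\mapsto e^{-t\hat A}\hat\rho\,e^{-t\hat A}$. So it stays positive, and the matrices

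$$
F^{L,R}_{kl}=\int_0^T\mathrm{Tr}\,[P_{L,R}\,\rho_{kl}]\,dt,\qquad U_{kl}=\mathrm{Tr}\,\rho_{kl}(T)
$$

are positive semidefinite. Since $e^{t\mathcal L}$ preserves the trace, Duhamel's formula gives

$$
(a_k+a_l)F^L_{kl}+(b_k+b_l)F^R_{kl}+U_{kl}=1 .
$$

Put

$$
G^L_{kl}=\mathrm{Re}\Big[F^L_{kl}+\frac{U_{kl}}{2(a_k+a_l)}\Big],\qquad
G^R_{kl}=\mathrm{Re}\Big[F^R_{kl}+\frac{U_{kl}}{2(b_k+b_l)}\Big].
$$

The Cauchy matrices $[1/(a_k+a_l)]$ and $[1/(b_k+b_l)]$ are positive semidefinite. By the Schur product theorem, so are $G^L$ and $G^R$. They satisfy Eq. (5), because $U_{kk}$ cancels in $\Delta_k$. The case $T=\infty$ follows because the admissible set is closed.

**Part (b).** For each $k$ we build a vector close to $\psi_0=\varphi\otimes e_0$ that decays slowly and feeds the two sinks in the required proportions.

*Step 1: positive definite data.* Choose $\theta>0$ so that the numbers $z_k=a_k+\theta b_k$ are distinct. Then $G^L_{kl}=1/(z_k+z_l)$ and $G^R=\theta G^L$ form a positive definite solution of the first equation in (5). Mixing the given solution with a small multiple of this one changes the list arbitrarily little. We may therefore assume that $G^L$ and $G^R$ are positive definite.

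*Step 2: currents on a tree.* Let $a^j_k$ equal $a_k$ for $j=L$, $b_k$ for $j=R$, and zero otherwise. Define real symmetric matrices

$$
S^j_{kl}=\varphi_j^2\quad(j\ne L,R),\qquad S^j_{kl}=-(a^j_k+a^j_l)\,G^j_{kl}\quad(j=L,R).
$$

By Eq. (5), $\sum_jS^j=0$. The hypothesis on $H_0$ provides a spanning tree in which $L$ and $R$ are leaves. Root it at any other site, and let $\pi(n)$ be the parent of $n$. Let $J^n$ be the sum of $S^j$ over $n$ and its descendants. Then $J$ vanishes at the root, and

$$
J^j-\sum_{n:\,\pi(n)=j}J^n=S^j\quad\text{for every } j. \tag{B1}
$$

*Step 3: vectors carrying these currents.* Take $\mathcal E=\mathbb Ce_0\oplus\bigoplus_j\mathcal E_j$, where each $\mathcal E_j$ is a copy of $\mathbb C^m$. Write $\Omega_{jn}=(H_0)_{jn}$. Let $V_j=(G^j)^{1/2}$ for $j=L,R$, and $V_j=1$ otherwise. For each non-root site $n$ set

$$
M_n=-\frac{i}{2\Omega_{n\pi(n)}}\,V_n^{-1}J^n .
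$$

Define $\xi^j_k\in\mathcal E$ as follows. Its component in $\mathcal E_j$ is the $k$-th column of $V_j$. Its component in $\mathcal E_n$, for each child $n$ of $j$, is the $k$-th column of $M_n$. All other components vanish.

Since $L$ and $R$ have no children, $\langle\xi^j_k,\xi^j_l\rangle=G^j_{kl}$ for $j=L,R$. Consider the bond currents

$$
I^{jn}_{kl}=i\Omega_{jn}\big(\langle\xi^j_k,\xi^n_l\rangle-\langle\xi^n_k,\xi^j_l\rangle\big)=-I^{nj}_{kl},
$$

where the inner product is antilinear in its first argument. Two different sites share a block of $\mathcal E$ only if they are parent and child, so these currents vanish off the tree. On the tree,

$$
I^{n\pi(n)}=i\Omega_{n\pi(n)}\big(V_nM_n-M_n^\dagger V_n\big)=J^n .
$$

By Eq. (B1), $\sum_nI^{jn}=S^j$ for every $j$.

*Step 4: the Hamiltonian.* For $\epsilon>0$ put $\chi^j_k=\varphi_je_0+\epsilon\,\xi^j_k$. Then

$$
\chi_k=\sum_j|j\rangle\otimes\chi^j_k=\psi_0+\epsilon\,\xi_k,
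$$

where $\xi_k$ does not depend on $\epsilon$. We choose the $h_j$ so that, for all $k$,

$$
(-iH-A_k)\,\chi_k=-\tfrac12\epsilon^2\,\psi_0 . \tag{B2}
$$

At site $j$, this requires

$$
h_j\chi^j_k=\zeta^j_k,\qquad
\zeta^j_k=-\sum_n\Omega_{jn}\chi^n_k+ia^j_k\chi^j_k-\tfrac i2\epsilon^2\varphi_je_0 .
$$

For fixed $j$ the vectors $\chi^j_k$ are linearly independent, because $V_j$ is invertible. The requirement thus defines a linear map on their span. Since $\varphi$ is real and vanishes on $L$ and $R$,

$$
\langle\chi^j_k,\zeta^j_l\rangle-\langle\zeta^j_k,\chi^j_l\rangle
=i\epsilon^2\Big(\sum_nI^{jn}_{kl}-S^j_{kl}\Big)=0 .
$$

The map is therefore symmetric on that span, and it extends to a Hermitian operator $h_j$ on $\mathcal E$.

*Step 5: the efficiencies.* Fix $k$ and $j\in\{L,R\}$, and write $\mathcal G=-iH-A_k$. The operator

$$
X=2a^j_k\int_0^\infty e^{t\mathcal G^\dagger}P_j\,e^{t\mathcal G}\,dt
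$$

satisfies $0\le X\le1$, $\eta_j=\langle\psi_0,X\psi_0\rangle$ and $\mathcal G^\dagger X+X\mathcal G=-2a^j_kP_j$. Take the expectation of the last identity in $\chi_k$ and use Eq. (B2). This gives $\mathrm{Re}\,\langle\chi_k,X\psi_0\rangle=2a^j_kG^j_{kk}$, so

$$
|\eta_j-2a^j_kG^j_{kk}|\le\epsilon\,\|\xi_k\| .
$$

By Eq. (5), the two target values $2a^j_kG^j_{kk}$ have difference $\Delta_k$ and sum 1. Taking $\epsilon$ small completes the proof. ∎

## Appendix C: Proof of Theorem 2

Put $Y_{kl}=2\sqrt{s_ks_l}\,(aG^L_{kl}-bG^R_{kl})$. The first equation in (5) becomes $2\sqrt{s_ks_l}\,(aG^L_{kl}+bG^R_{kl})=C_{kl}$, and the second becomes $\Delta_k=Y_{kk}$. Positivity of $G^L$ and $G^R$ is then equivalent to $C\pm Y\ge0$. This proves the first claim.

Let $W=\mathrm{diag}(1/B_k)$. We use the classical inversion formula for Cauchy matrices, in the form

$$
CWC=W^{-1}. \tag{C1}
$$

To verify it, let $B(z)=\prod_n(z-s_n)/(z+s_n)$. Then $B'(s_n)=B_n/(2s_n)$ and $1/B(z)=B(-z)$. Hence

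$$
(CWC)_{kl}=2\sqrt{s_ks_l}\,\sum_n\operatorname*{Res}_{z=s_n}\frac{1}{B(z)(z+s_k)(z+s_l)} .
$$

This rational function decays as $z^{-2}$, so all its residues sum to zero. For $k\ne l$ it has no poles other than the $s_n$. For $k=l$ it has one more, at $-s_k$, with residue $-B_k/(2s_k)$. This proves Eq. (C1).

The matrix $C$ is positive definite. By Eq. (C1), the symmetric matrix $\Sigma=C^{1/2}WC^{1/2}$ satisfies $\Sigma^2=1$. Every allowed $Y$ has the form $C^{1/2}ZC^{1/2}$ with $\|Z\|\le1$, so

$$
\Big|\sum_k\Delta_k/B_k\Big|=|\mathrm{Tr}\,WY|=|\mathrm{Tr}\,\Sigma Z|\le m .
$$

The choice $Z=\pm\Sigma$ gives $Y=\pm CWC=\pm\,\mathrm{diag}(B_k)$. ∎

## Appendix D: Proof of Theorem 3

*Reduction.* Apply Eq. (5) to the $2m$ settings $k=(s_ka,s_kb)$ and $\bar k=(s_kb,s_ka)$. For a balanced device, exchanging $L\leftrightarrow R$ and $k\leftrightarrow\bar k$ gives a second solution with the same list. After averaging the two, $G^R$ is obtained from $G^L$ by exchanging barred and unbarred indices.

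Write $G^L$ as the Gram matrix of real vectors $u_k$ (index $k$) and $v_k$ (index $\bar k$). The constraints become

$$
\begin{aligned}
(s_k+s_l)\,(a\,u_k\!\cdot u_l+b\,v_k\!\cdot v_l)&=1,\\
(s_ka+s_lb)\,u_k\!\cdot v_l+(s_kb+s_la)\,v_k\!\cdot u_l&=1 .
\end{aligned}
$$

Make the invertible substitution

$$
u_k=\frac{x_k+q^{-1/2}y_k}{\sqrt{2(a+b)s_k}},\qquad v_k=\frac{x_k+q^{1/2}y_k}{\sqrt{2(a+b)s_k}} .
$$

The first constraint and the difference of the two constraints become, respectively,

$$
x_k\!\cdot x_l+y_k\!\cdot y_l+\mu\,(x_k\!\cdot y_l+y_k\!\cdot x_l)=C_{kl},\qquad
s_k\,x_k\!\cdot y_l+s_l\,y_k\!\cdot x_l=0 . \tag{D1}
$$

For $k=l$ these say $x_k\cdot y_k=0$ and $|x_k|^2+|y_k|^2=1$. The imbalance is

$$
\Delta_k=2s_k\big(a|u_k|^2-b|v_k|^2\big)=\Delta_0\big(|x_k|^2-|y_k|^2\big). \tag{D2}
$$

This proves part (a).

*The bounds in part (b).* Take $s_1=1$ and $s_2=\lambda$, and put $\nu=2\sqrt\lambda/(1+\lambda)$ and $d=K/\Delta_0$. By Eqs. (D1) and (D2), there is a number $\theta$ with

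$$
x_1\!\cdot y_2=\lambda\theta,\qquad x_2\!\cdot y_1=-\theta,\qquad x_1\!\cdot x_2+y_1\!\cdot y_2=\nu-\mu(\lambda-1)\theta . \tag{D3}
$$

Also $|x_1|^2+|y_2|^2=1+d$ and $|x_2|^2+|y_1|^2=1-d$. Therefore

$$
0\le|x_1+y_2-\omega(x_2+y_1)|^2=(1+d+2\lambda\theta)+\omega^2(1-d-2\theta)-2\omega\,[\nu-\mu(\lambda-1)\theta]. \tag{D4}
$$

The coefficient of $\theta$ vanishes by Eq. (10). We obtain

$$
d\le d_*=\frac{\omega^2+1-2\nu\omega}{\omega^2-1}=\frac{\lambda-1}{\lambda+1}+\frac{2(\omega-\sqrt\lambda)^2}{(\lambda+1)(\omega^2-1)},
$$

which is the upper bound.

For the lower bound, take $\sigma=\pm1$ and expand

$$
0\le|x_2+\sigma y_1-\sqrt\lambda\,(x_1+\sigma y_2)|^2=\frac{(\lambda-1)^2}{\lambda+1}+(\lambda-1)d+2\theta(\lambda-1)\big[\sigma(\lambda+1)+\mu\sqrt\lambda\big].
$$

Since $\mu\sqrt\lambda<\lambda+1$, one choice of $\sigma$ makes the last term nonpositive. Hence $d\ge-(\lambda-1)/(\lambda+1)$.

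*Realization.* Conversely, any solution of Eq. (D1) gives an admissible list on the $2m$ settings with $\Delta_{\bar k}=-\Delta_k$. Theorem 1(b) approximates it by a device with operators $h_j$ and imbalance $\Delta'$. Add a two-state register to the environment, prepared in an equal superposition. Replace $h_j$ by $h_j\oplus h_{\bar\jmath}$, where $\bar\jmath$ is the mirror image of site $j$.

The new device has the form (6) and imbalance $\frac12[\Delta'(a,b)-\Delta'(b,a)]$. It is exactly balanced and approximates the same list. To prove part (c), it remains to exhibit suitable solutions of Eq. (D1).

*Repeated switching and the lower end.* Let $Y=\pm\,\mathrm{diag}(B_k)$, so that $C\pm Y\ge0$ by Theorem 2. Choose the $x_k$ with Gram matrix $(C+Y)/2$. Choose the $y_k$ in an orthogonal space, with Gram matrix $(C-Y)/2$. Then Eq. (D1) holds and $\Delta_k=\pm\Delta_0B_k$. The case $m=2$ includes the lower end of Eq. (11).

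*The upper end.* Put

$$
n=\frac{1-d_*}{2}=\frac{\nu\omega-1}{\omega^2-1},\qquad
\theta=\frac{(1+\omega^2)n-1}{\omega^2+\lambda},\qquad
g=n-\theta=\frac{1+(\lambda-1)n}{\omega^2+\lambda}.
$$

We have $n<1/(1+\lambda)$ because $d_*>(\lambda-1)/(\lambda+1)$. The inequality $n>1/(1+\omega^2)$ is equivalent to $\nu>2\omega/(1+\omega^2)$, which holds because $\omega>\sqrt\lambda>1$. Thus $n$, $\theta$ and $g$ are positive.

Assign to $(x_1,x_2,y_2,y_1)$ the Gram matrix

$$
\begin{pmatrix}E&F\\F&E\end{pmatrix},\qquad
E=\begin{pmatrix}1-n&\omega g\\ \omega g&n\end{pmatrix},\qquad
F=\begin{pmatrix}\lambda\theta&0\\0&-\theta\end{pmatrix}.
$$

It is positive semidefinite exactly when $E+F$ and $E-F$ are. We have

$$
E+F=g\begin{pmatrix}\omega^2&\omega\\ \omega&1\end{pmatrix},\qquad
\det(E-F)=2\theta\,[1-(1+\lambda)n]>0,\qquad (E-F)_{22}=n+\theta>0,
$$

so the vectors exist.

By construction they satisfy $x_k\cdot y_k=0$, $|x_k|^2+|y_k|^2=1$, $d=d_*$ and the first two relations in Eq. (D3). For the third relation, the form of $E+F$ gives $|x_1+y_2-\omega(x_2+y_1)|^2=0$, that is,

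$$
(1+d_*+2\lambda\theta)+\omega^2(1-d_*-2\theta)=2\omega\,(x_1\!\cdot x_2+y_1\!\cdot y_2).
$$

By Eq. (10) and the definition of $d_*$, the left side equals $2\omega\,[\nu-\mu(\lambda-1)\theta]$. So all of Eq. (D1) holds, with $K=\Delta_0d_*$. ∎
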